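# A Berry–Esseen theorem for reversible Markov chains without spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X_n)_n$ be a stationary reversible Markov chain and let $S_n=\sum_{k=1}^n\xi(X_k)$. We prove a Berry–Esseen inequality, with an absolute constant, in the full generality of the Kipnis–Varadhan central limit theorem. It gives the rate $n^{-1/2}$ under three conditions: a third moment for the approximating martingale, and two bounds of Kipnis–Varadhan type, one on $\xi$ and one on the conditional variance. No spectral gap, irreducibility or mixing is assumed. The perturbation theorem of the spectral method is replaced by a dissipation inequality for the Fourier kernels, valid for every reversible chain and every $\xi$. A version conditioned on the starting point covers normal operators and lazy chains satisfying the sector condition. Without any symmetry the results are false. We apply them to random walks on the circle, where we find the optimal Sobolev exponent, and to random walks in dependent sceneries.

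## 1. Introduction

Throughout, $Q$ is a Markov kernel on a measurable space $(E,\mathcal E)$ with invariant probability $\nu$, $(X_n)_{n\ge0}$ is the stationary chain, and $\xi$ is a real function with $\nu(\xi)=0$. We write $S_n=\sum_{k=1}^n\xi(X_k)$. With $\sigma^2>0$ the asymptotic variance and $\Phi$ the standard normal distribution function, we set
$$\Delta_n=\sup_{y\in\mathbb R}\big|\mathbb P(S_n\le y\sigma\sqrt n)-\Phi(y)\big|.$$

For an ergodic reversible chain, Kipnis and Varadhan [13] proved that $\Delta_n\to0$ as soon as $\sigma^2$ is finite. Their theorem is widely used because it needs no spectral gap [14]. The known routes to the rate $n^{-1/2}$, in contrast, require the chain to forget its starting point in a strong sense. They rely on strong ergodicity on a Banach space [9, 10, 15], regeneration [2], uniform mixing [19], or a coupling obtained from a representation by independent variables [12].

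Martingale methods avoid such assumptions but lose a power of $n$. Hervé's paper [9], which is our starting point, shows where the loss occurs. A martingale argument taken from Jan [11] bounds the error on the characteristic function by $C|t|/\sqrt n$. By itself this only yields $n^{-1/4}$. Strong ergodicity and the Keller–Liverani perturbation theorem are then used to reach $n^{-1/2}$.

We show that for a reversible chain this second step needs no further hypothesis. The results are stated in Section 2, applied in Section 3 and proved in Section 4. The Appendix deals with optimality.

As an illustration, take the walk $x\mapsto x\pm\alpha$ on the circle, with $\alpha$ a quadratic irrational. This chain has no spectral gap and is not strongly mixing. We obtain $\Delta_n=O(n^{-1/2})$ for every nonzero centered $\xi$ in the Sobolev space $H^{3/2}$, and the exponent $3/2$ cannot be lowered (Corollary 3.1).

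**Notation.** We write $\mathbb P_x$, $\mathbb E_x$ and $\Delta_n(x)$ for the chain started at $x$. The norm $\|\cdot\|_p$ refers to $\nu$ or to $\mathbb P$. For a function $H$ on $E^2$ we put $\|H\|_p=\|H(X_0,X_1)\|_p$, and we call $H$ antisymmetric if $H(y,x)=-H(x,y)$. We set
$$\nabla f(x,y)=f(y)-f(x),\qquad \operatorname{div}H(x)=\int H(x,y)\,Q(x,dy),\qquad Q(t)f=Q(e^{it\xi}f).$$
The letters $C,c$ denote positive constants. They are absolute in Theorems 2.1 and 2.2 and in Sections 4.1–4.3. Elsewhere they may depend on the model.

## 2. Hypotheses and statement of the results

**Hypothesis (KV).** *The kernel $Q$ is reversible with respect to $\nu$, $\xi\in\mathbb L^2(\nu)$, and the spectral measure $\mu$ of $\xi$ for $Q$ satisfies $\int_{[-1,1]}(1-\lambda)^{-1}d\mu(\lambda)<\infty$.*

We recall the martingale of [13]. Let $g_\epsilon=((1+\epsilon)I-Q)^{-1}\xi$. Since $\|\nabla f\|_2^2=2\langle f,(I-Q)f\rangle$, the functions $\nabla g_\epsilon$ converge in $\mathbb L^2$, as $\epsilon\downarrow0$, to an antisymmetric function $\Gamma$ with $\operatorname{div}\Gamma=-\xi$. Put
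$$U(x,y)=\Gamma(x,y)+\xi(x),\qquad \sigma^2=\|U\|_2^2,\qquad \psi=\operatorname{div}(U^2)-\sigma^2 .$$
The variables $U_k=U(X_{k-1},X_k)$ are martingale differences with conditional variances $\sigma^2+\psi(X_{k-1})$, and $\sigma^2=\int\frac{1+\lambda}{1-\lambda}\,d\mu$.

If $\xi=g-Qg$ with $g\in\mathbb L^2(\nu)$, then $U(x,y)=g(y)-Qg(x)$. We use this formula to define $U$, $\sigma^2$ and $\psi$ when $Q$ is not reversible. We always assume $\sigma>0$.

**Hypothesis $(\mathcal H)$.** *Hypothesis (KV) holds, and:*

(H1) $\|U\|_3<\infty$.

(H2) *There is $B\ge0$ such that $|\nu(\psi f)|\le B\|\nabla f\|_3$ for every bounded real $f$.*

(H3) $\kappa=\int(1-\lambda)^{-3/2}d\mu(\lambda)<\infty$.

**Theorem 2.1.** *Under $(\mathcal H)$, for every $n\ge1$,*
$$\Delta_n\le\frac C{\sqrt n}\left(\frac{\|U\|_3^3+B^{3/2}}{\sigma^3}+\frac\kappa{\sigma^2}\right).$$

This is a special case of an inequality that assumes only (KV). Let
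$$\kappa_n=\int\frac1{1-\lambda}\min\Big(1,\frac1{\sqrt{n(1-\lambda)}}\Big)\,d\mu(\lambda).$$

**Theorem 2.2.** *Assume (KV). Let $H$ be any antisymmetric function with $\|H\|_1<\infty$, and let $W=\max(|U|,|H|^{1/2})(X_0,X_1)$. For every $n\ge1$,*
$$\Delta_n\le\frac C{\sigma^2}\left(\|\psi-\operatorname{div}H\|_1+\mathbb E\Big[W^2\min\Big(1,\frac W{\sigma\sqrt n}\Big)\Big]+\kappa_n\right).$$

The last result concerns non-stationary starts and relaxes reversibility.

**Hypothesis $(\mathcal D)$.** *There is $K\ge1$ such that, for all $f\in\mathbb L^2(\nu)$ and $\ell\ge1$,*
$$\|f\|_2^2-\|Q^\ell f\|_2^2\le K\ell\,\big(\|f\|_2^2-\|Qf\|_2^2\big).$$

**Theorem 2.3.** *Assume $(\mathcal D)$. Suppose that $\xi=g-Qg$ with $g\in\mathbb L^2(\nu)$, that $\|U\|_4<\infty$, and that $\|\sum_{k<m}\psi(X_k)\|_2=O(\sqrt m)$. Then*
$$\int\Delta_n(x)\,d\nu(x)=O(n^{-1/2}).$$
*In particular, the rate $n^{-1/2}$ holds for every initial law with bounded density with respect to $\nu$.*

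***Remarks.***

1. For independent variables, $U(x,y)=\xi(y)$, $B=0$ and $\kappa=\sigma^2$, so Theorem 2.1 is the classical Berry–Esseen inequality. For a reversible chain with a spectral gap, $I-Q$ is invertible on the centered functions of $\mathbb L^p(\nu)$, $1<p<\infty$. Then $(\mathcal H)$ holds for every $\xi\in\mathbb L^3(\nu)$, which is the moment condition of [10].

2. Condition (H2) is the Kipnis–Varadhan condition for $\psi$, with $\|\nabla f\|_2$ replaced by the larger norm $\|\nabla f\|_3$. So it holds if $\psi$ satisfies (KV). It also holds, with $B=\|h\|_{3/2}$, if $\psi=h-Qh$.

   In particular, $(\mathcal H)$ holds if $\xi=g-Qg$ with $g\in\mathbb L^3(\nu)$ and $\sum_k\|Q^k\psi\|_{3/2}<\infty$. These are the martingale hypotheses of [9]. For stationary reversible chains, all the operator hypotheses of [9] can therefore be dropped.

3. Put $\psi_m=\sum_{k<m}Q^k\psi$, and suppose that $\sum m^{-1/2}\|\psi_m\|_{3/2}<\infty$, where $m$ runs over the powers of $2$. For general martingales with a third moment, this condition gives the rate $n^{-1/4}\sqrt{\log n}$ [5]. For reversible chains it implies (H2). Indeed, $\psi=\sum(2m)^{-1}(I-Q^m)\psi_m$. Moreover $\|f-Q^mf\|_3\le C\sqrt m\|\nabla f\|_3$, by Burkholder's inequality and identity (4) below with $H'=\nabla f$.

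4. If $Q$ is ergodic, the functions $\operatorname{div}\nabla h=Qh-h$ are dense among the centered functions of $\mathbb L^1(\nu)$. The bound of Theorem 2.2, optimized in $H$, thus tends to $0$ under (KV) alone. If $2<p<3$, $U\in\mathbb L^p$, $\psi=\operatorname{div}H$ with $H\in\mathbb L^{p/2}$ antisymmetric, and $\int(1-\lambda)^{-p/2}d\mu<\infty$, the bound is $O(n^{1-p/2})$.

5. By the spectral theorem, $(\mathcal D)$ holds with $K=1$ when $Q$ is normal, hence when $Q$ is reversible. It also holds when $Q=(I+P)/2$, with $P$ a Markov kernel preserving $\nu$, and $Q$ satisfies the sector condition [14]:
$$|\langle f,(I-Q)h\rangle|^2\le K_0\langle f,(I-Q)f\rangle\langle h,(I-Q)h\rangle\qquad(f,h\text{ real}).$$
To see this, put $\delta_\ell(f)=\|f\|_2^2-\|Q^\ell f\|_2^2$. Since $\|Pf\|_2\le\|f\|_2$, we have $\langle f,(I-Q)f\rangle\le\delta_1(f)$. Therefore
$$\delta_\ell(f)\le2\sum_{i<\ell}\langle f,(I-Q)Q^if\rangle\le2\big(K_0\,\ell\,\delta_1(f)\,\delta_\ell(f)\big)^{1/2}.$$

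6. The Appendix establishes three optimality statements.
   - If $\xi$ and $U$ are bounded, the rate $n^{-1/2}$ forces $\int(1-\lambda)^{-s}d\mu<\infty$ for every $s<3/2$. So (H3) is nearly necessary.
   - Theorem 2.1 becomes false if the power of $B$ is lowered, or if the exponent $3$ in (H2) is raised.
   - Without $(\mathcal D)$, the rate $n^{-1/2}$ can fail even when $U=\pm1$, $\psi=0$ and $g\in\mathbb L^3(\nu)$.

7. We do not treat continuous time. Nor do we treat antisymmetric functionals of the transitions, such as the displacement of a walk among random conductances studied in [17].

The proof has three parts. A martingale argument controls the conditional characteristic function of $S_m$ for $m\le t^{-2}$ (Section 4.1). A dissipation inequality then controls $Q(t)^k$ for large $k$, outside the set of states where the first estimate fails badly (Section 4.2). Finally, we condition on a state in the middle of the trajectory and apply Esseen's inequality with a cutoff that depends on this state (Section 4.3). This choice of cutoff is what allows exactly three moments, with no logarithmic loss.

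## 3. Examples

### 3.1. Application to the random walk on the circle

Let $E=\mathbb R/\mathbb Z$, let $\nu$ be Lebesgue measure, and let $Qf(x)=\frac12(f(x+\alpha)+f(x-\alpha))$. Write $d_k$ for the distance from $k\alpha$ to $\mathbb Z$. Assume that, for some $\beta\ge1$, we have $d_k\ge c|k|^{-\beta}$ for all $k\ne0$. Let $H^s$ be the space of functions with $\sum|k|^{2s}|\hat f(k)|^2<\infty$.

**Corollary 3.1.** *If $\xi\in H^{3\beta/2}$ is centered and nonzero, then $\Delta_n=O(n^{-1/2})$. Suppose moreover that $\liminf_k k^\beta d_k<\infty$, which is automatic when $\beta=1$. Then for every $s<3\beta/2$ this rate fails for some $\xi\in H^s$ satisfying (KV).*

The central limit theorem for this chain is studied in [8]. In [6], the rate $n^{-1/2}$ in Wasserstein distance is proved when the Diophantine condition holds for all $\beta>1$ and $\hat\xi(k)=O(|k|^{-6-\epsilon})$. The Kolmogorov rate that this yields in [6] is $n^{-1/3}$.

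**Proof.** The points $k\alpha$, $|k|\le J$, are $cJ^{-\beta}$-separated. Hence
$$\sum_{0<|k|\le J}d_k^{-p}\le CJ^{p\beta}\qquad(p=2,4).\tag{1}$$
The eigenvalues of $Q$ are $\lambda_k=\cos2\pi k\alpha$, and $1-\lambda_k\asymp d_k^2$. This gives (H3).

We have $U(x,x\pm\alpha)=\pm\eta(x)$, where $\hat\eta(k)=i\cot(\pi k\alpha)\hat\xi(k)$ for $k\neq0$ and $\hat\eta(0)=0$. Thus $\sigma>0$ and $\psi=\eta^2-\sigma^2$. Put $\omega_k=|k|^{-3\beta}d_k^{-2}$ and $\omega_0=0$. Then $|\hat\eta(k)|=s_k\omega_k^{1/2}$ with $(s_k)\in\ell^2$. By (1), $\sum\omega_k<\infty$. So $\eta$ is bounded, and (H1) holds.

For (H2) it suffices to show that $\sum_{m\ne0}d_m^{-2}|\hat\psi(m)|^2<\infty$. By the Cauchy–Schwarz inequality, this follows from
$$\sup_{m\ne0}\ d_m^{-2}\sum_{j+k=m}\omega_j\omega_k<\infty .$$
By symmetry we may take $0<|j|\le|k|$, so that $|k|\ge|m|/2$. Both $d_k$ and $d_m$ are at least $c|k|^{-\beta}$, and one of them is at least $d_j/2$. Hence
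$$d_m^{-2}\omega_j\omega_k\le C|m|^{-\beta}|j|^{-3\beta}d_j^{-4}.$$
By (1), applied on dyadic blocks, the sum of these terms over $|j|\le2|m|$ is bounded. The remaining terms contribute at most $d_m^{-2}\sum_{|j|>2|m|}\omega_j^2$, which is bounded by (1) as well. So Theorem 2.1 applies.

For the second assertion we may assume $\beta<s<3\beta/2$. Choose increasing integers $q_i\ge2^i$ with $d_{q_i}\asymp q_i^{-\beta}$, and let $\xi(x)=\sum_i i^{-1}q_i^{-s}\cos2\pi q_ix$. Then $\xi\in H^s$, (KV) holds, and $\xi$ and $\eta$ are bounded. Take $n=\lfloor(1-\lambda_{q_i})^{-1}\rfloor\asymp q_i^{2\beta}$. For large $i$, inequality (15) of the Appendix gives $\Delta_n\ge c\,n^{1-s/\beta}(\log n)^{-3}$, and $1-s/\beta>-1/2$. $\square$

### 3.2. Application to random walks in a dependent scenery

Let $(T^z)_{z\in\mathbb Z^d}$ be a measure-preserving action on $(E,\nu)$, and let $Qf=\frac1{2d}\sum_{|e|=1}f\circ T^e$. Then $S_n$ is the sum of the stationary scenery $\xi_z=\xi\circ T^z$ along an independent simple random walk.

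**Corollary 3.2.** *Let $d\ge4$, and let $\xi\in\mathbb L^4(\nu)$ be centered and nonzero. Suppose that the covariances and fourth cumulants are summable:*
$$\sum_z|\operatorname{Cov}(\xi_0,\xi_z)|<\infty,\qquad\sum_{z_1,z_2,z_3}|\operatorname{cum}(\xi_0,\xi_{z_1},\xi_{z_2},\xi_{z_3})|<\infty .$$
*Then $\Delta_n=O(n^{-1/2})$. If $d\ge5$, then also $\int\Delta_n(x)\,d\nu(x)=O(n^{-1/2})$.*

Limit theorems for dependent sceneries often use mixing conditions or cumulants of all orders; see for instance [4]. Here nothing is assumed beyond order four.

**Proof.** On $[-\pi,\pi]^d$ let $p(\theta)=\frac1d\sum_i\cos\theta_i$, so that $1-p(\theta)\ge c|\theta|^2$. The scenery has a bounded spectral density $\varphi$, and $\mu$ is the image of $\varphi\,d\theta$ under $p$. Hence $\sigma>0$, (H3) holds for $d\ge4$, and $\xi\in(I-Q)\mathbb L^2(\nu)$ for $d\ge5$.

We have $U(x,T^ex)=\eta(x)$, where $\eta=\sum_z\chi(z)\xi_z$ and $\hat\chi=(e^{i\theta\cdot e}-p)/(1-p)$. Since $|\hat\chi|\le C/|\theta|$, we have $\chi\in\ell^2$. Put $\eta_z=\eta\circ T^z$ and $r(z)=\operatorname{Cov}(\eta_0,\eta_z)$. Then
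$$\operatorname{Cov}(\eta_0^2,\eta_z^2)=2r(z)^2+\operatorname{cum}(\eta_0,\eta_0,\eta_z,\eta_z),\qquad\sum_z|\operatorname{cum}(\eta_0,\eta_0,\eta_z,\eta_z)|\le C\|\chi\|_{\ell^2}^4 .$$
For finitely supported $\chi$, the inequality follows from multilinearity and the Cauchy–Schwarz inequality. It gives $\|\eta\|_4\le C\|\chi\|_{\ell^2}$, so both relations extend to all $\chi\in\ell^2$. In particular $\|U\|_4<\infty$.

Let $G$ be the Green function of the walk. Both $\hat r$ and $\hat G$ are $O(|\theta|^{-2})$, so they belong to $\mathbb L^{3/2}$ when $d\ge4$. By the Hausdorff–Young inequality, $r$ and $G$ belong to $\ell^3$. Therefore
$$\sum_zG(z)\,|\operatorname{Cov}(\eta_0^2,\eta_z^2)|<\infty,$$
so $\eta^2-\nu(\eta^2)$ satisfies (KV). Averaging over $e$ shows that $\psi$ satisfies (KV). This gives (H2) and $\|\sum_{k<m}\psi(X_k)\|_2=O(\sqrt m)$. Theorems 2.1 and 2.3 now apply. $\square$

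## 4. Proof of Theorems 2.1, 2.2 and 2.3

By scaling we take $\sigma=1$. Set
$$\gamma_m(t)=e^{-mt^2/2},\qquad u_m(t)=Q(t)^m\mathbf 1,\qquad e_m(t)=u_m(t)-\gamma_m(t).$$
We often omit $t$. Recall that $Q(t)^mf(x)=\mathbb E_x[e^{itS_m}f(X_m)]$, and that $Q(t)$ is a contraction of $\mathbb L^2(\nu)$.

### 4.1. Two inequalities on characteristic functions

Assume (KV), and let $H$ and $W$ be as in Theorem 2.2. For $p=1,2$ put
$$\varepsilon_p(r)=\|\psi-\operatorname{div}H\|_1+\mathbb E\big[W^2\min(1,W/r)^p\big],\qquad \rho_m^2=\int\frac1{1-\lambda}\min\Big(m,\frac1{1-\lambda}\Big)d\mu .$$

**Proposition 4.1.** *For $1\le m\le r^2$,*

(a) $\ \nu\big(\sup_{|t|\le1/r}|e_m(t)|^2\big)\le Cr^{-2}\big(m\,\varepsilon_2(r)+\rho_m^2\big)$,

(b) $\ \sup_{|t|\le1/r}|\nu(e_m(t))|\le Cr^{-2}\big(m\,\varepsilon_1(r)+\rho_m^2\big)+r^{-1}\|\xi\|_1$.

The proof uses three classical tools: parity under time reversal [7], forward and backward martingales [16], and a stopped exponential as in martingale central limit theory [3].

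**Proof.** Fix $m$, $r$ and $|t|\le1/r$. Write $\varepsilon_p=\varepsilon_p(r)$, and note that $\varepsilon_2\le\varepsilon_1$. Let $M_k=U_1+\dots+U_k$, and let $\mathbb E_{k}$ denote conditional expectation given $X_0,\dots,X_k$.

*Step 1: time reversal.* For a function $F$ of $(X_0,\dots,X_m)$, let $F^*$ be the same function of $(X_m,\dots,X_0)$. Call $F$ even if $F^*=F$ and odd if $F^*=-F$. By reversibility, an integrable odd variable has mean zero.

The variable $\bar S=S_m+\frac12(\xi(X_0)-\xi(X_m))$ is even, and
$$R=M_m-\bar S=\sum_{k=1}^m\Gamma(X_{k-1},X_k)+\tfrac12\big(\xi(X_0)-\xi(X_m)\big)$$
is odd. The last sum is the $\mathbb L^2$ limit of $g_\epsilon(X_m)-g_\epsilon(X_0)$, so its second moment is $2\int(1-\lambda^m)(1-\lambda)^{-2}d\mu\le4\rho_m^2$. Also $\|\xi\|_2^2\le4\rho_m^2$. Thus
$$\|R\|_2+\|M_m-S_m\|_2\le C\rho_m.\tag{2}$$

*Step 2: the conditional variance.* Let $H'=H1_{\{|H|\le r^2\}}$, $\psi'=\operatorname{div}H'$ and $\psi''=\psi-\psi'$. From the definition of $W$,
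$$\|H'\|_2^2\le r^2\varepsilon_2,\qquad\|H'\|_{3/2}^{3/2}\le r\varepsilon_1,\qquad\|\psi''\|_1\le\varepsilon_2.\tag{3}$$
Let $\Psi=\sum_{k=0}^{m-1}\psi(X_k)$, and define $\Psi'$ and $\Psi''$ in the same way. Let $N_k$ be the martingale with increments $D_k=H'(X_{k-1},X_k)-\psi'(X_{k-1})$. Since $H'$ is antisymmetric, the variable $\Psi'+N_m=\sum_kH'(X_{k-1},X_k)$ is odd. Hence
$$\sum_{k=1}^mH'(X_{k-1},X_k)=\tfrac12(N_m-N_m^*)+\tfrac12\big(\psi'(X_0)-\psi'(X_m)\big).\tag{4}$$
It follows that $\|N_m\|_2+\|\Psi'\|_2\le C\sqrt m\|H'\|_2$. Put
$$Y=\min(1,|\Psi|/r^2),\qquad Y_0=\Psi'^2/r^4+|\Psi''|/r^2 .$$
Then $Y^2\le4Y_0$, and by (3),
$$\mathbb E[Y_0]+r^{-4}\|N_m\|_2^2\le Cmr^{-2}\varepsilon_2.\tag{5}$$

*Step 3: a stopped exponential.* This step does not use reversibility. Let
$$v=\operatorname{div}(U^2)=1+\psi,\qquad \Lambda_p=\operatorname{div}\big(U^2\min(1,|U|/r)^p\big).$$
Then $\nu(\Lambda_p)\le\varepsilon_p$ and $\Lambda_1^2\le v\Lambda_2$. We also have
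$$v\min(1,v/r^2)\le3\Lambda_1 .\tag{6}$$
Indeed, split $v=v_1+v_2$ according as $|U|\le r$ or $|U|>r$. Then $v_2\le\Lambda_1$, and $v_1^{3/2}\le r\Lambda_1$ by Jensen's inequality. If $v\le2v_2$, (6) is clear. Otherwise $v\le2v_1$, and the left side is at most $v^{3/2}/r\le3\Lambda_1$.

Define
$$V_k=\sum_{i<k}v(X_i),\qquad\tau=\max\{k\le m:V_k\le2r^2\},\qquad Z_k=\exp\big(itM_{k\wedge\tau}+t^2V_{k\wedge\tau}/2\big).$$
Then $|Z_k|\le e$, and the event $\{k\le\tau\}$ depends only on $X_0,\dots,X_{k-1}$. On this event,
$$Z_k-Z_{k-1}=Z_{k-1}(e^{itU_k+y}-1),\qquad y=t^2v(X_{k-1})/2\le1 ,$$
and $y^2\le3r^{-2}\Lambda_1(X_{k-1})$ by (6). Moreover $|\mathbb E_{k-1}e^{itU_k}-(1-y)|\le r^{-2}\Lambda_1(X_{k-1})$ and $|e^y(1-y)-1|\le y^2$. Consequently
$$|\mathbb E_{k-1}[Z_k-Z_{k-1}]|\le Cr^{-2}\Lambda_1(X_{k-1})1_{\{k\le\tau\}},\qquad\|Z_k-Z_{k-1}\|_3^3\le Cr^{-2}\nu(\Lambda_1).\tag{7}$$

Let $\Theta=r^{-2}\sum_{k=1}^\tau\Lambda_1(X_{k-1})$. By the Cauchy–Schwarz inequality, $\Theta^2\le r^{-4}V_\tau\sum_{k<m}\Lambda_2(X_k)$. So
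$$\mathbb E[\Theta]\le mr^{-2}\nu(\Lambda_1),\qquad\mathbb E[\Theta^2]\le2mr^{-2}\nu(\Lambda_2).\tag{8}$$
If $|\Psi|\le r^2$, then $\tau=m$ and $\gamma_mZ_m=e^{itM_m}e^{t^2\Psi/2}$. Hence $|e^{itM_m}-\gamma_mZ_m|\le CY$ in all cases. Together with (7), this gives, for $\nu$-almost every $x$,
$$\sup_{|t|\le1/r}|e_m(t)(x)|\le\mathbb E_x\big[\,|S_m-M_m|/r+CY+C\Theta\,\big].\tag{9}$$
Assertion (a) follows from (9), (2), (5) and (8).

*Step 4: proof of (b).* Call a term negligible if its modulus is at most $Cr^{-2}(m\varepsilon_1+\rho_m^2)$. Replacing $S_m$ by $\bar S$ in the characteristic function costs at most $\|\xi\|_1/r$. By parity, $\mathbb E[e^{itM_m}]=\mathbb E[e^{it\bar S}\cos tR]$. So replacing $\bar S$ by $M_m$ has a negligible cost, by (2).

Next,
$$\big|e^{itM_m}-\gamma_mZ_m+\tfrac{t^2}2\Psi'e^{itM_m}\big|\le CY_0 .$$
When $|\Psi|\le r^2$ this is Taylor's formula. Otherwise it holds because $Y_0\ge1/4$. By (5), (7) and (8), $\mathbb E[Y_0]$ and $\mathbb E[Z_m]-1$ are negligible. It remains to show that $r^{-2}\mathbb E[\Psi'e^{itM_m}]$ is negligible.

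Since $(\Psi'+N_m)e^{it\bar S}$ is odd,
$$\mathbb E[\Psi'e^{itM_m}]=\mathbb E\big[(\Psi'+N_m)(e^{itM_m}-e^{it\bar S})\big]-\mathbb E\big[N_m(e^{itM_m}-\gamma_mZ_m)\big]-\gamma_m\mathbb E[N_mZ_m].$$
The first two terms are bounded by $\|\Psi'+N_m\|_2\|R\|_2/r$ and $C\|N_m\|_2\|Y\|_2$. After multiplication by $r^{-2}$, both are negligible by (2) and (5). For the third term, write
$$\mathbb E[N_mZ_m]=\sum_{k=1}^m\mathbb E[D_k(Z_k-Z_{k-1})]+\sum_{k=1}^m\mathbb E\big[N_{k-1}\mathbb E_{k-1}[Z_k-Z_{k-1}]\big].$$
By Hölder's inequality, (3) and (7), the first sum is bounded by
$$Cm(r\varepsilon_1)^{2/3}(r^{-2}\varepsilon_1)^{1/3}=Cm\varepsilon_1 .$$
By (7) and Doob's inequality, the second is bounded by $C\|N_m\|_2\|\Theta\|_2\le Cm\varepsilon_2$. This proves (b). $\square$

### 4.2. A dissipation inequality

The following statement replaces the perturbation theorem. It assumes nothing about $\xi$.

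**Theorem 4.1.** *Assume $(\mathcal D)$. For every measurable $\xi$, every $t\in\mathbb R$, $\ell\ge1$ and $f\in\mathbb L^2(\nu)$,*
$$\sum_{k\ge0}\nu\Big(\big(1-|u_\ell(t)|^2\big)\,|Q(t)^kf|^2\Big)\le8K\ell\,\|f\|_2^2 .$$

**Proof.** Put $f_k=Q(t)^kf$ and $s_k=\|f_k\|_2^2$. The sequence $(s_k)$ is non-increasing. Let $k\ge1$. Since $f_{k+\ell}(X_0)$ is the conditional expectation of $e^{itS_\ell}f_k(X_\ell)$ given $X_0$,
$$\|e^{itS_\ell}f_k(X_\ell)-f_{k+\ell}(X_0)\|_2^2=s_k-s_{k+\ell}.$$
On the other hand, $f_k=Qh$ with $h=e^{it\xi}f_{k-1}$ and $\|h\|_2^2=s_{k-1}$. So $(\mathcal D)$ gives
$$\|f_k(X_\ell)-Q^\ell f_k(X_0)\|_2^2=\|Qh\|_2^2-\|Q^{\ell+1}h\|_2^2\le2K\ell\,(s_{k-1}-s_k).$$
Combining the two estimates,
$$\|e^{-itS_\ell}f_{k+\ell}(X_0)-Q^\ell f_k(X_0)\|_2^2\le2(s_k-s_{k+\ell})+4K\ell\,(s_{k-1}-s_k).$$
Given $X_0$, the variable $Q^\ell f_k(X_0)$ is a constant. The left side is therefore at least the mean conditional variance of $e^{-itS_\ell}f_{k+\ell}(X_0)$, which equals $\nu((1-|u_\ell|^2)|f_{k+\ell}|^2)$.

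Summing over $k\ge1$ gives at most $(2+4K)\ell s_0$. The first $\ell+1$ terms of the series contribute at most $2\ell s_0$. $\square$

Fix $n\ge8$. For $j\ge1$ set $I_j=\{t:2^{-j-1}<|t|\le2^{-j}\}$, $w_j=\min(1,2^j/\sqrt n)$, and
$$a_j=\max_{m\le n\wedge4^j}\ \sup_{|t|\le2^{-j}}|\nu(e_m(t))|,\qquad b_j=\max_{m\le n\wedge4^j}\nu\Big(\sup_{|t|\le2^{-j}}|e_m(t)|^2\Big).$$
Define the exceptional sets
$$E_j=\Big\{x:\sup_{t\in I_j}|u_{4^j}(t)(x)|>0.95\Big\}\ \text{ if }4^j<n,\qquad E_j=\emptyset\ \text{ otherwise}.$$
On $I_j$ we have $\gamma_{4^j}\le e^{-1/8}<0.9$, so $\nu(E_j)\le Cb_j$. Let $J(x)$ be the least $j\ge1$ such that $x\notin E_i$ for all $i\ge j$. Then
$$\frac{\nu(2^J)}{\sqrt n}\le\frac1{\sqrt n}\Big(2+\sum_j2^{j+1}\nu(E_j)\Big)\le C\Big(\frac1{\sqrt n}+\sum_jw_jb_j\Big).\tag{10}$$
If $4^j<n$ and $t\in I_j$, Theorem 4.1 with $\ell=4^j$ gives
$$\frac1n\sum_{k\ge0}\nu\big(1_{E_j^c}|Q(t)^kf|^2\big)\le CKw_j^2\|f\|_2^2.\tag{11}$$

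**Lemma 4.1.** *Assume $(\mathcal D)$, and let $t\in I_j$. Then $\|e_k\|_2^2\le Cb_j$ for all $k\le n$, and*
$$\frac1n\sum_{n/4\le k\le n}\nu\big(1_{E_j^c}|e_k|^2\big)\le CKw_j^2\,b_j .$$

**Proof.** Both claims are immediate if $4^j\ge n$, so assume $4^j<n$. We use the identity
$$e_{k+m}=Q(t)^ke_m+\gamma_me_k .$$
With $m=4^j$ it gives $\|e_{k+m}\|_2\le\sqrt{b_j}+e^{-1/8}\|e_k\|_2$. The first claim follows by induction.

For the second claim, take $m=\lceil n/4\rceil$ in the same identity. Apply (11) with $f=e_m$ to the first term. For the other term, use $\gamma_m^2\le\exp(-n4^{-j}/16)\le Cw_j^2$ and the first claim. $\square$

### 4.3. Proof of Theorems 2.1 and 2.2

We use Esseen's inequality in the following form [18, Chap. V]. Let $F$ be bounded and non-decreasing. Let $G$ be differentiable and of bounded variation, with the same limits as $F$ at $\pm\infty$. If $\hat F$ and $\hat G$ are their Fourier–Stieltjes transforms, then for every $T>0$,
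$$\sup|F-G|\le C\int_{|t|\le T}|\hat F-\hat G|\,\frac{dt}{|t|}+\frac CT\sup|G'| .\tag{12}$$

**Theorem 4.2.** *Let $Q$ be reversible and let $\xi$ be any measurable function. With $\sigma=1$ in the definition of $\Delta_n$, for $n\ge8$,*
$$\Delta_n\le C\Big(\frac1{\sqrt n}+\sum_{j\ge1}\big(w_j^2a_j+w_jb_j\big)\Big).$$

**Proof.** Let $m=k+l+1$. Conditioning on $X_{k+1}$ and using reversibility, we get $\nu(u_m)=\nu(e^{it\xi}u_ku_l)$. We expand to second order around the Gaussian, as in Bergström's method of compositions [1]:
$$\nu(e_m)=\nu(e^{it\xi}e_ke_l)+\gamma_l\,\nu(e_{k+1})+\gamma_k\,\nu(e_{l+1})-\gamma_{k+l}\,\nu(e_1).\tag{13}$$
Let $t\in I_j$ and $4^j<m\le n$, and take $l=4^j-1$. By Lemma 4.1,
$$|\nu(e_m)|\le Cb_j+2a_j+e^{-3/32}|\nu(e_{m-l})| .$$
By induction,
$$|\nu(e_m(t))|\le C(a_j+b_j)\qquad(t\in I_j,\ m\le n).\tag{14}$$

Now take $k+l=n-1$ with $k,l\ge n/4$. There are at least $n/4$ such pairs. Let $\mathcal L_{k,x}$ be the law of $S_k$ under $\mathbb P_x$, and let $\mathcal N_k=\mathcal N(0,k)$. Let $F_x$ and $G_x$ be the distribution functions of the measures
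$$\delta_{\xi(x)}*\mathcal L_{k,x}*\mathcal L_{l,x}\qquad\text{and}\qquad\delta_{\xi(x)}*\big(\mathcal L_{k,x}*\mathcal N_l+\mathcal N_k*\mathcal L_{l,x}-\mathcal N_{k+l}\big).$$
Then $\hat F_x-\hat G_x=(e^{it\xi}e_ke_l)(x)$ and $|G_x'|\le C/\sqrt n$. Moreover, $F=\int F_x\,d\nu(x)$ is the distribution function of $S_n$. Put $G=\int G_x\,d\nu(x)$.

The difference $\hat G-\gamma_n$ consists of the last three terms of (13). Each has a factor at most $e^{-nt^2/8}$. By (14) and by (12) with $T\to\infty$,
$$\sup_y|G(y)-\Phi(y/\sqrt n)|\le\frac Cn+C\sum_jw_j^2(a_j+b_j).$$
The term $C/n$ accounts for $|t|>1/2$.

Next, apply (12) to $F_x$ and $G_x$ with $T=2^{-J(x)}$. If $t\in I_j$ and $|t|\le T$, then $x\notin E_j$. Integrating in $x$ gives
$$\sup|F-G|\le C\sum_j\int_{I_j}\nu\big(1_{E_j^c}(|e_k|^2+|e_l|^2)\big)\frac{dt}{|t|}+\frac{C\,\nu(2^J)}{\sqrt n}.$$
Add the last two inequalities and average over the pairs $(k,l)$. Lemma 4.1 and (10) then give the result. $\square$

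***Remark.*** Let $\mathcal W_m(x)$ be the $\mathbb L^1$-Wasserstein distance between $\mathcal L_{m,x}$ and $\mathcal N_m$, and let $\omega=\max_{m\le n}\|\mathcal W_m\|_2$. Then $a_j\le2^{-j}\omega$ and $b_j\le\min(4,4^{-j}\omega^2)$. Theorem 4.2 gives
$$\Delta_n\le C(1+\omega)/\sqrt n .$$
For reversible chains, therefore, nothing is lost in passing from the conditional Wasserstein distance to the Kolmogorov distance. Compare the rates $n^{-1/2}$ and $n^{-1/3}$ in [6].

**Proof of Theorem 2.2.** We have
$$\kappa_n\ge(2n)^{-1/2}\int(1-\lambda)^{-1}d\mu\ge c\,n^{-1/2}\max(1,\|\xi\|_2^2).$$
So we may assume $n\ge8$, and any term bounded by $C(1+\|\xi\|_1)/\sqrt n$ is admissible.

Put $\theta_j=\min(1,n4^{-j})$. Proposition 4.1 with $r=2^j$ gives
$$b_j\le C\theta_j\varepsilon_2(2^j)+C4^{-j}\rho^2_{n\wedge4^j},\qquad a_j\le C\theta_j\varepsilon_1(2^j)+C4^{-j}\rho^2_{n\wedge4^j}+2^{-j}\|\xi\|_1 .$$
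We use the elementary bound $\sum_j\min(2^j,y^22^{-j})\le4y$ three times.

- With $y=\sqrt n$, it gives $\sum w_j\theta_j\le4$ and $\sum w_j^22^{-j}\le4/\sqrt n$. Since $w_j\varepsilon_1(2^j)\le\varepsilon_1(\sqrt n)$, we get $\sum w_j^2\theta_j\varepsilon_1(2^j)\le4\varepsilon_1(\sqrt n)$.
- With $y=\min(W,\sqrt n)$, it gives $\sum w_j\theta_j\min(1,W2^{-j})^2\le4\min(1,W/\sqrt n)$. Hence $\sum w_j\theta_j\varepsilon_2(2^j)\le4\varepsilon_1(\sqrt n)$.
- With $y^2=\min(n,(1-\lambda)^{-1})$, it gives $\sum w_j4^{-j}\rho^2_{n\wedge4^j}\le4\kappa_n$.

Theorem 4.2 now yields $\Delta_n\le C(\varepsilon_1(\sqrt n)+\kappa_n)$, which is the claim. $\square$

**Proof of Theorem 2.1.** By (H2) and the Hahn–Banach theorem, there is a function $H_0$ with $\|H_0\|_{3/2}\le B$ such that $\nu(\psi f)=\mathbb E[(H_0\nabla f)(X_0,X_1)]$ for all bounded $f$. Put $H(x,y)=H_0(y,x)-H_0(x,y)$. By reversibility, $\nu(\psi f)=\nu(f\operatorname{div}H)$, so $\psi=\operatorname{div}H$.

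Apply Theorem 2.2, using $\mathbb E[W^3]\le\|U\|_3^3+(2B)^{3/2}$ and $\kappa_n\le\kappa/\sqrt n$. $\square$

### 4.4. Proof of Theorem 2.3

Inequalities (8) and (9) hold without reversibility. Under the present hypotheses, for $m\le r^2$,
$$\|S_m-M_m\|_2\le2\|g\|_2,\qquad\mathbb E[Y^2]\le Cr^{-2},\qquad\nu(\Lambda_2)\le r^{-2}\|U\|_4^4 .$$
Hence $b_j\le C4^{-j}$. It follows from (10) that $\nu(2^J)\le C$. By Lemma 4.1, $\|e_k(t)\|_2\le C|t|$ for all $t$ and all $k\le n$.

The supremum defining $\Delta_n(x)$ can be taken over the rationals. So it suffices to bound
$$\Big|\,\mathbb P\big(X_0\in A,\ S_n\le z(X_0)\big)-\int_A\Phi(z/\sqrt n)\,d\nu\,\Big|$$
by $C/\sqrt n$, uniformly over $A\in\mathcal E$ and measurable $z:E\to\mathbb R$.

Let $k+l=n$ with $k,l\ge n/4$. Let $\pi_x$ be the subprobability
$$\pi_x=\mathbb P\big(X_0\in A,\ S_k-z(X_0)\in\cdot\ \big|\ X_k=x\big).$$
By the Markov property, the probability to be estimated equals $\int(\pi_x*\mathcal L_{l,x})(]-\infty,0])\,d\nu(x)$.

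Let $h_k(t)(x)$ be the Fourier transform of $\pi_x$. Then $|h_k|\le1$, and $\nu(h_kf)=\nu(1_Ae^{-itz}Q(t)^kf)$ for bounded $f$. Take $f=\overline{h_k}$. For $t\in I_j$ with $4^j<n$, inequality (11) gives
$$\|h_k\|_2^4\le\|Q(t)^kf\|_2^2\le\frac1k\sum_{i<k}\|Q(t)^if\|_2^2\le\nu(E_j)+Cw_j^2\le C(4^{-j}+w_j^2).$$
The resulting bound is trivial when $4^j\ge n$.

Use (12) with $T=2^{-J(x)}$ to replace $\pi_x*\mathcal L_{l,x}$ by $\pi_x*\mathcal N_l$. The difference of their Fourier transforms is $h_ke_l$. Integrate in $x$ and average over $(k,l)$. By the Cauchy–Schwarz inequality and Lemma 4.1, the average error is at most
$$C\sum_j\big(2^{-j/2}+w_j^{1/2}\big)\,w_j2^{-j}+\frac{C\,\nu(2^J)}{\sqrt n}\le\frac C{\sqrt n}.$$
After this replacement we are left with $\int_A(\mathcal L_{k,x}*\mathcal N_l)(]-\infty,z(x)])\,d\nu(x)$. This differs from $\int_A\Phi(z/\sqrt n)\,d\nu$ by at most
$$C\int_{\mathbb R}\|e_k(t)\|_1\,\gamma_l(t)\,\frac{dt}{|t|}\le\frac C{\sqrt n}.\qquad\square$$

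## Appendix. Optimality of the hypotheses

**Condition (H3).** Assume (KV), with $\xi$ and $U$ bounded. Since $2S_n=M_n+M_n^*+\xi(X_n)-\xi(X_0)$, Azuma's inequality gives $\mathbb P(|S_n|>y\sqrt n)\le Ce^{-cy^2}$. Integrating the tails, we obtain for $n\ge2$
$$|\sigma^2-\mathbb E[S_n^2]/n|\le C(\Delta_n\log n+1/n).$$
On the other hand, $n\sigma^2-\mathbb E[S_n^2]=2\int\lambda(1-\lambda^n)(1-\lambda)^{-2}d\mu$, and the contribution of $\lambda<0$ is bounded. Hence
$$\int_{\{1-\lambda\le1/n\}}\frac{d\mu(\lambda)}{1-\lambda}\le C\Big(\Delta_n\log n+\frac1n\Big).\tag{15}$$
If $\Delta_n=O(n^{-1/2})$, summing (15) over dyadic $n$ shows that $\int(1-\lambda)^{-s}d\mu<\infty$ for every $s<3/2$.

**Condition (H2).** Fix $n\ge2$ and $0<p\le1/2$. Let $E=\{-1,0,1\}$, $\xi(x)=x$, $\nu(0)=p$ and $\nu(\pm1)=(1-p)/2$. Set
$$Q(0,0)=1-\frac1n,\qquad Q(\pm1,0)=\frac p{(1-p)n},$$
and divide the remaining mass of each row equally between $1$ and $-1$. This chain is reversible and $Q\xi=0$. Thus $\sigma^2=\kappa=\|U\|_3^3=1-p$.

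With $\delta=f(0)-\frac12(f(1)+f(-1))$, we have $|\nu(\psi f)|\le p|\delta|$ and $\|\nabla f\|_s^s\ge(p/n)|\delta|^s$. So (H2), with exponent $s$ in place of $3$, holds with constant $B_s=p(n/p)^{1/s}$. Also
$$2\Delta_n\ge\mathbb P(S_n=0)\ge p(1-1/n)^{n-1}\ge p/e .$$
For $p=1/2$ we get $B_3\le n^{1/3}$ and $\Delta_n\ge c$, so the power $3/2$ of $B$ cannot be lowered. For $s>3$, $p=n^{-1/(s-1)}$ and $n$ large, we get $B_s=1$ while $\sqrt n\,\Delta_n\to\infty$. So the exponent $3$ cannot be raised.

**Reversibility.** Let $(\epsilon_k)_{k\in\mathbb Z}$ be independent symmetric signs, and let $X_k=(\epsilon_k,\epsilon_{k-1},\dots)$. For large $j$ put $n_j=2^{2^j}$ and $h_j=n_j^{1/8}/j$. Define $G_j(X_k)$ to be $\epsilon_{k-n_j+1}+\dots+\epsilon_k$ if this sum has modulus at most $h_j$, and $0$ otherwise. Then $\|G_j\|_3^3\le Ch_j^4/\sqrt{n_j}=Cj^{-4}$, so $G=\sum_jG_j\in\mathbb L^3(\nu)$.

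Let $g(X_k)=\epsilon_k+G(X_{k-1})$ and $\xi=g-Qg$. Then $Qg=G$, $U_k=\epsilon_k$, $\psi=0$, and
$$S_n=M_n+G(X_0)-G(X_n).$$
For $n=n_j$, consider the event
$$\{|M_n|\le h_j\}\cap\{|G(X_0)|\le2\|G\|_1\}\cap\{G_i(X_n)=0\text{ for all }i>j\}.$$
The first two events are independent, and $\sum_{i>j}h_i/\sqrt{n_i}=o(h_j/\sqrt{n_j})$. So for large $j$ this event has probability at least $ch_j/\sqrt n$.

On this event $G_j(X_n)=M_n$, whence $|S_n|\le2\|G\|_1+\sum_{i<j}h_i=o(h_j)$. The law $\mathcal N(0,n)$ gives mass $o(h_j/\sqrt n)$ to the corresponding interval. Therefore, along the sequence $(n_j)$,
$$\Delta_n\ge\frac{c\,n^{-3/8}}{\log\log n}.$$
This chain satisfies the martingale hypotheses recalled in Remark 2, and every hypothesis of Theorem 2.3 except $(\mathcal D)$.
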